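\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Volume growth of positive contactomorphisms]{Volume growth of positive contactomorphisms without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dahinden showed that under a positive contactomorphism of a spherization $S^*Q$ the volume of a fiber grows at a rate controlled by the fundamental group and the loop space homology of $Q$, on both the exponential and the polynomial scale. We give a finite-dimensional proof. An explicit function on a closed manifold singles out a large subspace of the homology of the loop space. The Morse inequalities show that this subspace is invariant under the Pontryagin product, up to an error bounded by the volume of the iterated fiber. A dimension count shows that the error is large.
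\end{abstract}

\maketitle

\section{Introduction and result}

We begin with the notions that enter the theorem. Throughout, $Q$ is a closed connected Riemannian manifold of dimension $n\geq2$, and maps between manifolds are smooth.

The spherization $\pi:S^*Q\to Q$ is the bundle of rays in $T^*Q\setminus0$, which we identify with unit covectors. A contact isotopy $\varphi^t$ of $S^*Q$ starting at the identity lifts to an isotopy $\hat\varphi^t$ of $T^*Q\setminus 0$ that commutes with positive scalings and preserves the Liouville form $\lambda$. If the vector field $X^t$ of the lift satisfies $\lambda(X^t)>0$, then the isotopy and its end point $\varphi=\varphi^1$ are called \emph{positive}.

The exponential and the polynomial growth rate of a sequence $a_m$ are
\[
\liminf_{m\to\infty}\frac{\log a_m}{m}\qquad\text{and}\qquad\liminf_{m\to\infty}\frac{\log a_m}{\log m}.
\]
Let $\bullet$ stand for exp or pol. For a compact submanifold $S\subset S^*Q$ we write $\gamma_{\rm vol,\bullet}(\varphi;S)$ for the rate of $\Vol(\varphi^m(S))$, and $\gamma_{\rm vol,\bullet}(\varphi)$ for the supremum over $S$. We write $\gamma_\bullet(\pi_1(Q))$ for the rate of the number of elements of word length at most $m$. Finally, let $\Omega_0$ be the space of contractible loops based at a point $q$, and let $\gamma_\bullet(\Omega_0)$ be the supremum over all prime fields $\FF$ of the rate of $\sum_{j\leq m}\dim H_j(\Omega_0;\FF)$.

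\begin{theorem}[Dahinden \cite{D1}]\label{main}
For every positive contactomorphism $\varphi$ of $S^*Q$ and every $q\in Q$ the following hold.
\begin{enumerate}
\item If one of $\gamma_{\rm exp}(\pi_1(Q))$ and $\gamma_{\rm exp}(\Omega_0)$ is positive, then
\[\gamma_{\rm vol,exp}(\varphi)\geq\gamma_{\rm vol,exp}(\varphi;S^*_qQ)>0.\]
\item If both $\gamma_{\rm pol}(\pi_1(Q))$ and $\gamma_{\rm pol}(\Omega_0)$ are finite, then
\[\gamma_{\rm vol,pol}(\varphi)\geq\gamma_{\rm vol,pol}(\varphi;S^*_qQ)\geq\gamma_{\rm pol}(\pi_1(Q))+\gamma_{\rm pol}(\Omega_0)-1.\]
\end{enumerate}
In {\rm(1)}, should $\pi_1(Q)$ have intermediate growth, we require the homology of $\Omega_0$ to grow exponentially over a field for which its Betti numbers are finite.
\end{theorem}

Yomdin's inequality $h_{\rm top}\geq\gamma_{\rm vol,exp}$ \cite{Y} turns the first part into a statement on entropy.

\begin{corollary}
In the situation of Theorem~\ref{main}\,{\rm(1)}, $h_{\rm top}(\varphi)>0$.
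\end{corollary}

For geodesic flows such bounds go back to Dinaburg, Gromov, Paternain and Petean \cite{Di,G78,Pa,PP}. Macarini--Schlenk \cite{MS} and Frauenfelder--Labrousse--Schlenk \cite{FLS} extended them to Reeb flows by Lagrangian Floer homology. The proof in \cite{D1} uses the Rabinowitz--Floer homology of Albers--Frauenfelder \cite{AF}, its continuation maps, and Merry's computation of it \cite{Me}. A later proof of positive entropy passes through wrapped Floer homology as well \cite{D2}. We know of no earlier proof without Floer theory. The geometric tools of the present proof are Sard's theorem, the area formula, the Thom isomorphism, and the Morse inequalities on one compact cobordism.

Several ideas are borrowed. Generating families built from small steps are due to Chaperon, Laudenbach--Sikorav and Chekanov \cite{Cha,LS,Che}, see also \cite{EG}. They were applied to positive isotopies in \cite{CN,CFP}. The subspace $M$ below imitates a stalk of the sheaf of Guillermou--Kashiwara--Schapira \cite{GKS}, and pinching it between two length bounds is the sandwich argument of \cite{MS,D1}. Our Crofton estimate is of the kind used in \cite{CGG}. The bound for the boundary of $M$ is modelled on isoperimetry in groups \cite{CS}.

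\begin{remark}
The last sentence of Theorem~\ref{main} does not appear in \cite{D1}. It matters only if a single infinite Betti number of $\Omega_0$ is counted as exponential growth. We prove (1) under this reading too, provided that $\pi_1(Q)$ has polynomial or exponential growth. We do not prove it when a Betti number is infinite and $\pi_1(Q)$ has intermediate growth. The results on loop spaces known to us do not reach that case, see the conjecture in \cite[Remarks~1.2]{FS}. We also know of no finitely presented group of intermediate growth.
\end{remark}

\begin{remark}
A count of the chords that arrive before time $m$ estimates the sum of the first $m$ volumes. This suffices for upper limits, which are used in \cite{FLS}. Theorem~\ref{key} estimates each volume separately, and so yields the lower limits in Theorem~\ref{main} directly.
\end{remark}

\section{Recollections}

In this section we set up the Pontryagin algebra, state the geometric estimate on which the proof rests, and collect what we need about loop spaces.

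Fix $q\in Q$ and a field $\FF$ of coefficients. We use the monoid $\Omega$ of Moore loops of class $W^{1,2}$ at $q$. It has the homotopy type of the usual loop space, and length is continuous and additive on it. Put $A=H_*(\Omega)$ and $A^\circ=H_*(\Omega_0)$. Then $\pi_1(Q)\subset A_0$ and $A=\bigoplus_{g\in\pi_1(Q)}A^\circ g$. Subscripts denote degrees. Let $A(T)\subset A$ be the subspace of classes carried by loops of length at most $T$, so that $A(T)A(T')\subset A(T+T')$. For finite-dimensional subspaces $M,U\subset A$ put
\[\partial_UM=\dim\big((M+MU)/M\big).\]

\begin{theorem}\label{key}
Let $\varphi$ be a positive contactomorphism and $L_m=\varphi^m(S^*_qQ)$. There are constants $c,C>0$, and for each finite-dimensional graded subspace $U\subset A$ a constant $C_U$, such that for every $m\geq1$ some finite-dimensional graded subspace $M\subset A$ satisfies
\[A(cm)\subset M\subset A(Cm),\qquad \partial_UM\leq C_U\Vol(L_m).\]
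\end{theorem}

We prove this in Section~\ref{sec:key}. The next lemma is due to Gromov \cite{G78} for finite fundamental groups; for infinite ones compare \cite{PP}.

\begin{lemma}\label{gromov}
If each $A^\circ_j$ is finite-dimensional, there is $b>0$ with $A^\circ_{\leq j}\subset A(bj)$ for all $j$.
\end{lemma}

\begin{proof}
The monoid $\Omega_0$ is the loop space of the universal cover $\widetilde Q$. By the Serre spectral sequence, $H_*(\widetilde Q)$ is finite-dimensional. The Adams--Hilton theorem \cite{AH}, in its minimal form \cite{BL}, gives a quasi-isomorphism of differential graded algebras from a tensor algebra $(T(V),d)$ to the singular chains on $\Omega_0$, where $V_0=0$ and $V_j\cong H_{j+1}(\widetilde Q)$ for $j\geq1$. The images of the finitely many generators are carried by loops of length at most some $b$, and a word of degree $j$ has at most $j$ letters.
\end{proof}

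The algebra $A^\circ$ is a connected graded Hopf algebra. We use two facts about such algebras.
\begin{itemize}
\item[(H1)] They are free, on either side, over every sub Hopf algebra \cite[Theorem~4.4]{MM}.
\item[(H2)] If $y_1,\dots,y_l$ are linearly independent homogeneous primitive elements, then the $2^l$ products $y_1^{e_1}\cdots y_l^{e_l}$ with $e_i\in\{0,1\}$ are linearly independent.
\end{itemize}
To see (H2), note that the iterated reduced coproduct with $s$ tensor factors kills a product of fewer than $s$ primitives, and sends a product of $s$ primitives to its graded symmetrization.

The following lemma belongs to the theory of F\'elix, Halperin and Thomas, see \cite{FHT}. We include a direct proof.

\begin{lemma}\label{hopf}
Let $Q$ be simply connected. Then $A$ is a free right module over an infinite-dimensional subalgebra $B$ that is generated by finitely many homogeneous elements of positive degree. If $\dim A_{\leq m}$ has finite polynomial growth rate, one can take $B=\FF[x]$.
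\end{lemma}

\begin{proof}
The Serre spectral sequence of the path fibration consists of $A$-modules. It starts with $H_*(Q)\otimes A$ and reaches $\FF$ after finitely many pages. Thus $\dim A=\infty$, since otherwise $[Q]$ tensored with a class of top degree would survive.

The subalgebra $B^j$ generated by $A_{\leq j}$ is a sub Hopf algebra. Suppose that every $B^j$ is finite-dimensional. A map between finitely generated free $A$-modules is defined over some $B^j$, so by (H1) its kernel is finitely generated. Hence finitely presented $A$-modules are closed under kernels and cokernels, and the last page $\FF$ is finitely presented. This means that $A$ equals some $B^j$, a contradiction. So some $B=B^j$ is infinite-dimensional, and (H1) gives the first claim.

Now assume finite polynomial growth rate. Let $J$ be the augmentation ideal of $B$. The Hopf algebra $E=\bigoplus_lJ^l/J^{l+1}$ has the same dimension as $B$ in each degree. It is generated by $J/J^2$, which consists of primitives of degree at most $j$. The graded commutators of length $l$ in these generators are primitive and lie in $J^l/J^{l+1}$. If there were a nonzero one for every $l$, then (H2) would give $\dim A_{\leq jl^2}\geq2^l$ for all $l$, against our assumption.

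So the commutators span a Lie algebra with a finite homogeneous basis $y_1,\dots,y_s$. Reordering factors shows that the monomials $y_1^{e_1}\cdots y_s^{e_s}$, $e_i\geq0$, span $E$. Hence some $y_i$ is not nilpotent. By (H1) for $\FF[y_i]\subset E$, right multiplication by $y_i$ is injective on $E$. Right multiplication by a homogeneous lift $x\in B$ of $y_i$ is then injective on $B$, and hence on the free $B$-module $A$. Being graded and torsion-free, $A$ is free over $\FF[x]$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

In both parts the first inequality holds by definition. For the second we work over one field at a time and bound $\partial_UM$ from below, where $M$ is given by Theorem~\ref{key}.

\medskip\noindent\emph{Infinite fundamental group.}
Let $U$ be spanned by a finite symmetric generating set of $\pi_1(Q)$. The function $\delta(g)=\dim((M+Mg)/M)$ satisfies $\delta(gh)\leq\delta(g)+\delta(h)$, and so $\delta(g)\leq|g|\,\partial_UM$, where $|g|$ is the word length. By the \v Svarc--Milnor lemma there is a class $g$ with $|g|=O(m)$ that contains no loop of length at most $2Cm$. Since $M\subset A(Cm)$, the spaces $M$ and $Mg$ are carried by disjoint sets of components of $\Omega$. Thus $\delta(g)=\dim M$, and
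\begin{equation}\label{inf}
\Vol(L_m)\geq\mathrm{const}\cdot\frac{\dim A(cm)}{m}.
\end{equation}
For some $c'>0$ the space $A(cm)$ contains all $g$ with $|g|\leq c'm$. This proves (1) if $\pi_1(Q)$ grows exponentially. If the Betti numbers of $\Omega_0$ are finite, Lemma~\ref{gromov} gives, after decreasing $c'$,
\[\dim A(cm)\geq\#\{g:|g|\leq c'm\}\cdot\dim A^\circ_{\leq c'm}.\]
Together with \eqref{inf} this proves (2), and it proves (1) for finite Betti numbers. If a Betti number is infinite and $\pi_1(Q)$ has polynomial growth, then (1) follows from \eqref{inf} and Proposition~\ref{lamp} below.

\medskip\noindent\emph{Finite fundamental group.}
Lifting the isotopy to the universal cover changes neither $\Vol(L_m)$ nor $\Omega_0$, so we may assume that $Q$ is simply connected. By Lemma~\ref{gromov}, $M$ contains $A_{\leq j}$ for $j=\lfloor cm/b\rfloor$. Take $B$ from Lemma~\ref{hopf}, write $A=W\otimes B$ with $W$ graded, and let $U$ be spanned by the generators of $B$. For a graded space $V$ put $h_s(V)=\sum_i s^i\dim V_i$. We claim that for $0<s\leq1$,
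\begin{equation}\label{iso}
h_s(B)=\infty\quad\Longrightarrow\quad\partial_UM\geq s^{-j}\,h_s(W_{\leq j}).
\end{equation}
Let $D$ be a graded complement of $M$ in $M+MU$. It has dimension $\partial_UM$ and lies in degrees above $j$. The space $M+DB$ is stable under right multiplication by $U$, so it contains $W_{\leq j}B$. Comparing degrees, we find $W_{\leq j}B_{\leq l}\subset M+DB_{\leq l}$ for every $l$. Therefore
\[h_s(W_{\leq j})\,h_s(B_{\leq l})\leq h_s(M)+s^j\,\partial_UM\cdot h_s(B_{\leq l}).\]
Dividing by $h_s(B_{\leq l})$ and letting $l\to\infty$ proves \eqref{iso}.

Since $B$ is infinite-dimensional, we can always take $s=1$, which gives
\begin{equation}\label{quot}
C_U\Vol(L_m)\geq\dim W_{\leq j}\geq\frac{\dim A_{\leq j}}{\dim B_{\leq j}}.
\end{equation}
In case (2) we choose $B=\FF[x]$. The denominator is then at most $j+1$, and the assertion follows. In case (1), if $h_s(B)=\infty$ for some $s<1$, then \eqref{iso} gives $C_U\Vol(L_m)\geq s^{-j}$. Otherwise $\dim B_{\leq j}=e^{o(j)}$, and the right side of \eqref{quot} grows exponentially. \qed

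\section{Proof of Theorem~\ref{key}}\label{sec:key}

We first write down a generating family for $L_m$. The homology of its negative set yields $M$. We then move the end point around a family of loops and count the critical points that we meet.

Choose $r>0$ with $2r$ less than the injectivity radius. Choose smooth maps $v(x,y)\in T_xQ$ and $\rho(x,y)\geq0$ on $Q\times Q$ such that
\begin{itemize}
\item $v(x,y)=\exp_x^{-1}y$ if $\dist(x,y)\leq2r$,
\item $\rho(x,y)=0$ if $\dist(x,y)\leq r$, and $\rho(x,y)\geq2$ if $\dist(x,y)\geq2r$.
\end{itemize}
For a large integer $k$ put $\psi_i=\hat\varphi^{i/k}\circ(\hat\varphi^{(i-1)/k})^{-1}$ for $1\leq i\leq k$, and extend this sequence $k$-periodically.

\begin{lemma}\label{step}
For large $k$ there are positive $1$-homogeneous functions $S_i$ on $T^*Q\setminus0$, of $C^1$-norm $O(1/k)$ along the unit covectors, with the following property. Put
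\[G_i(x,p,y)=\langle p,v(x,y)\rangle-S_i(x,p),\qquad p\in T_x^*Q\setminus0,\quad\dist(x,y)<2r.\]
Then $\partial_pG_i=0$ has a unique solution $y=y(x,p)$, and there
\[dG_i=\eta\,dy-\xi\,dx\qquad\text{with}\qquad\psi_i(x,\xi)=(y,\eta).\]
The map $p\mapsto\xi$ is a homogeneous diffeomorphism of $T^*_xQ\setminus0$.
\end{lemma}

\begin{proof}
Given $(x,\xi)$, let $(y,\eta)=\psi_i(x,\xi)$ and define $p$ by $p\circ\partial_yv(x,y)=\eta$. The map $\xi\mapsto p$ is homogeneous and $C^1$-close to the identity, hence a diffeomorphism. Set $S_i(x,p)=\langle p,v(x,y)\rangle$. The $C^1$-bound holds since $\psi_i$ is $O(1/k)$-close to the identity in $C^1$ along the unit covectors. Moreover
\[S_i(x,p)=\tfrac1k\lambda(X^{i/k})(x,\xi)+O(k^{-2})|\xi|\qquad(1\leq i\leq k),\]
which is positive because the isotopy is.

The points $(x,p,y)$ so obtained form a graph over $(x,p)$. The forms $dG_i$ and $\eta\,dy-\xi\,dx$ both vanish on its tangent spaces, since $G_i=0$ on the graph and $\psi_i^*\lambda=\lambda$. They agree in the $y$-directions by the choice of $p$. So they are equal along the graph. In particular $v(x,y)=\partial_pS_i(x,p)$ there, and this equation determines $y$.
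\end{proof}

Fix $m$ and put $N=km$. Let $K$ be the closed manifold of all tuples
\[e=(x_1,\dots,x_{N-1};p_0,\dots,p_N),\qquad \textstyle\sum_{i=0}^N|p_i|^2=1,\]
where $x_i\in Q$, $p_0\in\RR$ and $p_i\in T^*_{x_{i-1}}Q$ for $i\geq1$, with $x_0=q$. It is an $S^{nN}$-bundle over $Q^{N-1}$. Fix a smooth $\chi:[0,\infty)\to[0,1]$ that vanishes near $0$ and equals $1$ on $[1,\infty)$. For $\eps>0$ put
\[S_0^\eps=\sqrt{p_0^2+\eps^2}-\eps,\qquad S_i^\eps=\chi(|p_i|/\eps)\,S_i(x_{i-1},p_i)\quad(i\geq1).\]
Writing $x_N=x$, we define a smooth function on $Q\times K$ by
\[F(x,e)=\sum_{i=1}^N\Big(\langle p_i,v(x_{i-1},x_i)\rangle+p_0\,\rho(x_{i-1},x_i)\Big)-\sum_{i=0}^NS_i^\eps.\]
This is a discrete action functional, in which the extra variable $p_0$ penalizes long steps. We choose $k$ large, independently of $m$, and then $\eps$ small, depending on $m$.

\begin{lemma}\label{gen}
The pair $(F,\partial_eF)$ vanishes transversally on $Q\times K$. On its zero set $\partial_xF\neq0$, and the ray of $\partial_xF$ defines an injection of the zero set into $L_m$.
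\end{lemma}

\begin{proof}
We differentiate in $x_i$ by parallel transport of $p_{i+1}$. Uniformly in $\eps$, for $i\geq1$ the $p$-derivative of $S_i^\eps$ is $O(1/k)$ and its $x$-derivative is $O(1/k)|p_i|$.

At a zero there is a Lagrange multiplier $\mu$ with $\partial_{p_i}F=\mu p_i$ for all $i$. Since $F=0$,
\[\mu=\sum_{i=0}^N\langle p_i,\partial_{p_i}F\rangle-F=\sum_{i=0}^N\big(S_i^\eps-\langle p_i,\partial_{p_i}S_i^\eps\rangle\big)=O(N\eps),\]
so we may assume $|\mu|\leq1/k$. The equation for $p_0$ reads
\begin{equation}\label{p0}
\sum_{i=1}^N\rho(x_{i-1},x_i)=p_0\big((p_0^2+\eps^2)^{-1/2}+\mu\big).
\end{equation}
The right side is less than $2$, so all steps $\dist(x_{i-1},x_i)$ are less than $2r$. The equations $v(x_{i-1},x_i)=\partial_{p_i}S_i^\eps+\mu p_i$ then show that the steps are $O(1/k)$. Hence the $\rho$-terms vanish near our point, and \eqref{p0} gives $p_0=0$.

On the diagonal the derivatives of $v$ in $y$ and in $x$ are the identity and its negative. The equation $\partial_{x_i}F=0$ therefore gives $\frac12|p_i|\leq|p_{i+1}|\leq2|p_i|$. So $|p_i|\geq2^{-N}N^{-1/2}>\eps$ for all $i\geq1$. Thus the cut-offs equal $1$ near our point, and $\mu=0$. By Lemma~\ref{step} the equations now say that
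\begin{equation}\label{rec}
\psi_i(x_{i-1},\xi_i)=(x_i,\eta_i)\quad(1\leq i\leq N),\qquad\eta_i=\xi_{i+1}\quad(1\leq i<N).
\end{equation}
Hence $(x,\partial_xF)=(x_N,\eta_N)=(\hat\varphi^1)^m(q,\xi_1)$. The ray of this covector lies in $L_m$. It determines all $x_i$, and all $p_i$ up to a common positive factor, which is fixed by the normalization.

It remains to check transversality. Near a zero, $F=\sqrt{1-p_0^2}\,G-S_0^\eps$, where $G=\sum G_i$ is evaluated on the equator $p_0=0$. The linearized equation for $p_0$ is $\dot p_0=0$. By Euler's identity, the value of $G$ and its derivatives along the equatorial sphere are the components of $\partial_pG$. So the other linearized equations are those of \eqref{rec}. They determine $\dot x_1,\dot p_2,\dot x_2,\dots,\dot x_N$ successively from $\dot p_1\in T_q^*Q$. The radial solution is not tangent to the sphere, so the kernel has dimension at most $n-1$. This is the number of unknowns minus the number of equations, so the linearization is onto.
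\end{proof}

Choose $0<a\leq\min(r,\frac12)$ with $S_i(x,p)\geq2a|p|$ for all $i$. Let $x\notin\pi(L_m)$ satisfy $\dist(q,x)\leq a/2$, and consider
\[Y=\{e\in K:F(x,e)<0\},\qquad Y'=Y\cap\{p_0=1\}.\]
On $Y'$ we have $\sum\rho(x_{i-1},x_i)<1$, so all steps are less than $2r$. The broken geodesic through $q,x_1,\dots,x_{N-1},x,q$ thus defines a map $Y'\to\Omega$. Parallel transport along it trivializes the normal bundle $\bigoplus_{i=1}^N T^*_{x_{i-1}}Q$ of $Y'$ in $Y$. With the Thom isomorphism we obtain
\begin{equation}\label{theta}
\theta:H_{*+nN}(Y)\to H_{*+nN}(Y,Y\setminus Y')\cong H_*(Y')\to A.
\end{equation}
Let $M_x$ be the image of $\theta$.

\begin{lemma}\label{pinch}
The graded space $M_x$ is finite-dimensional, and
\[A(aN/2)\subset M_x\subset A(3rN).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{gen}, $0$ is a regular value of $F(x,\cdot)$, so $Y$ is the interior of a compact manifold with boundary. This gives finite dimension. The second inclusion follows from the bound on the steps.

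Let $P\subset Q^{N-1}$ be the set where all $N$ steps are at most $a$. Over $P$,
\[F\leq\sum_{i=1}^N\big(a|p_i|-2a(|p_i|-\eps)\big)-(|p_0|-\eps)\leq-a+(N+1)\eps<0.\]
So $Y$ contains the whole sphere bundle over $P$, which parallel transport identifies with $P\times S^{nN}$. For $\alpha\in H_*(P)$, the class $\theta(\alpha\times[S^{nN}])$ is, up to sign, the image of $\alpha$ in $A$. Every class of $A(aN/2)$ is such an image. Indeed, append the short geodesic from $q$ to $x$ to each loop, cut the resulting path into $N$ pieces of equal length, and straighten the pieces as in \cite[\S16]{Mi}.
\end{proof}

We set $c=ak/2$ and $C=3rk$, and turn to the subspace $U$. It is carried by a finite complex mapping to $\Omega$, and a finite complex is a retract of a closed manifold, namely of the double of a regular neighbourhood in Euclidean space. Hence there are a closed manifold $Z$ and a smooth family of loops $\zeta:[0,1]\times Z\to Q$ based at $q$ with $U\subset\zeta_*H_*(Z)$.

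Embed $Q\subset\RR^d$ and $Z\subset\RR^{d'}$, and let $R$ be the retraction of a tubular neighbourhood onto $Q$. For $w=(u,\Lambda)$ in a small closed ball $\mathcal W\subset\RR^d\times\operatorname{Hom}(\RR^{d'},\RR^d)$ around $0$ put
\[\zeta_w(t,z)=R\big(\zeta(t,z)+u+t(1-t)\Lambda z\big),\qquad f_w(t,z,e)=F(\zeta_w(t,z),e).\]
The loops $\zeta_w(\cdot,z)$ are based at $x_w=R(q+u)$. We take $\mathcal W$ so small that $\dist(q,x_w)\leq a/2$. Neither $\zeta$ nor $\mathcal W$ depends on $m$.

\begin{lemma}\label{crofton}
There is a constant $C_U$, independent of $m$, such that for some $w\in\mathcal W$ we have $x_w\notin\pi(L_m)$, and $(f_w,\partial_{(z,e)}f_w)$ has at most $C_U\Vol(L_m)$ zeros, all of them transverse.
\end{lemma}

\begin{proof}
The linear map $\sigma_w(t,z)=\partial_z\zeta_w(t,z)/(t(1-t))$ extends smoothly to $t=0,1$. For fixed $(t,z)$, varying $u$ moves the point $\zeta_w(t,z)$ in any direction. Varying $\Lambda$, while keeping the argument of $R$ fixed by means of $u$, changes $\sigma_w(t,z)$ by any linear map. By Lemma~\ref{gen} and parametric transversality, for almost every $w$ all zeros with $0<t<1$ are therefore transverse. Since $\dim L_m<n$, for almost every $w$ also $x_w\notin\pi(L_m)$, and then there are no zeros with $t=0,1$.

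Consider the compact set
\[I=\{(w,t,z,\ell)\in\mathcal W\times[0,1]\times Z\times S^*Q:\ \pi(\ell)=\zeta_w(t,z),\ \ell\circ\sigma_w(t,z)=0\}.\]
The same variations show that its equations are submersive in $w$ alone. So they define a manifold of dimension $\dim\mathcal W+n$ on which the projection to $S^*Q$ is a submersion. The preimage $I_m\subset I$ of $L_m$ has dimension $\dim\mathcal W$. Covering $I$ by finitely many submersion charts, we get $\Vol(I_m)\leq\mathrm{const}\cdot\Vol(L_m)$ with a constant independent of $m$. By the area formula,
\[\int_{\mathcal W}\#\{\text{points of }I_m\text{ over }w\}\,dw\leq\Vol(I_m).\]
Hence, for a suitable $C_U$, the integrand is at most $C_U\Vol(L_m)$ on a set of positive measure. Finally, by Lemma~\ref{gen}, the zeros with $0<t<1$ inject into the points of $I_m$ over $w$, with $\ell$ the ray of $\partial_xF$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
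Take $w$ from Lemma~\ref{crofton}, let $\nu$ be the number of zeros, and put $f=f_w$ and $M=M_{x_w}$. By Lemma~\ref{pinch} it suffices to show that $\partial_UM\leq\nu$.

Let $\mathcal Y=\{f<0\}$ and $\mathcal Z=\{f=0\}$ in $[0,1]\times Z\times K$, and denote their slices at time $t$ by a subscript. Transversality of the zeros means that $\mathcal Z$ is a smooth compact cobordism on which $t$ is a Morse function with $\nu$ critical points. Thus $\dim H_*(\mathcal Z,\mathcal Z_1)\leq\nu$. The cylinder $[0,1]\times Z\times K$ has no homology relative to its end $t=1$. The Mayer--Vietoris sequence of $\{f\leq0\}$ and $\{f\geq0\}$ therefore exhibits $H_*(\mathcal Y,\mathcal Y_1)$ as a summand of $H_*(\mathcal Z,\mathcal Z_1)$, and so
\begin{equation}\label{morse}
\dim H_*(\mathcal Y,\mathcal Y_1)\leq\nu.
\end{equation}

To a point of $\mathcal Y\cap\{p_0=1\}$ assign the loop that follows the broken geodesic through $q,x_1,\dots,x_{N-1},\zeta_w(t,z)$, then the path $\zeta_w(\cdot,z)|_{[t,1]}$, and then the short geodesic from $x_w$ to $q$. As in \eqref{theta} this gives a map $\Theta:H_{*+nN}(\mathcal Y)\to A$.

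Both $\mathcal Y_0$ and $\mathcal Y_1$ equal $Z\times Y$. At $t=1$ the loop does not depend on $z$, so $\Theta$ maps $H_*(\mathcal Y_1)$ onto $M$. At $t=0$ the loop is, up to homotopy, the loop from \eqref{theta} followed by $\zeta(\cdot,z)$. By the K\"unneth formula, $\Theta$ maps $H_*(\mathcal Y_0)$ onto $M\cdot\zeta_*H_*(Z)\supset MU$. So the image of $\Theta$ contains $M+MU$. By \eqref{morse} and the exact sequence of the pair, $M$ has codimension at most $\nu$ in this image.
\end{proof}

\section{Infinite Betti numbers}

This section is needed only if an infinite Betti number of $\Omega_0$ is counted as exponential growth. Groups of polynomial growth are virtually nilpotent \cite{G81}, so the following proposition applies to them. Frauenfelder and Schlenk \cite{FS} proved, under nearly the same hypotheses, a lower bound of the form $e^{\sqrt T}$. We follow their construction of primitive elements, and then multiply these as Milnor did for solvable groups \cite{Mi2}.

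\begin{proposition}\label{lamp}
If $\Gamma=\pi_1(Q)$ is virtually polycyclic and some $A^\circ_j$ is infinite-dimensional, then $\dim A(T)$ grows exponentially.
\end{proposition}

\begin{proof}
Take $j$ minimal, and let $\Gamma$ act on $A^\circ$ by conjugation. By the Serre spectral sequence, the equivariant homology suspension $A^\circ_j\to H_{j+1}(\widetilde Q)$ has finite-dimensional kernel. The ring $\FF[\Gamma]$ is Noetherian \cite{H}, and the cellular chains of $\widetilde Q$ are finitely generated over it. So $A_j^\circ$ is a Noetherian module. Its primitive elements form a submodule of finite codimension, because the lower degrees are finite-dimensional. This submodule is thus finitely generated and infinite-dimensional.

The group $\Gamma$ is a product of finitely many cyclic subgroups. If each of them acted locally finitely on the primitives, then every $\Gamma$-orbit would span a finite-dimensional space, which is impossible. Hence there are a primitive $y$ and $g\in\Gamma$ for which the elements $y_i=g^iyg^{-i}$ span an infinite-dimensional space. They are then linearly independent. Choose $T_0$ with $y,g\in A(T_0)$. By (H2) the $2^l$ elements
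\[y^{e_0}g\,y^{e_1}g\cdots y^{e_{l-1}}g=y_0^{e_0}\cdots y_{l-1}^{e_{l-1}}\,g^l,\qquad e_i\in\{0,1\},\]
are linearly independent, and they lie in $A(2lT_0)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} J.~F.~Adams and P.~J.~Hilton, \emph{On the chain algebra of a loop space}, Comment. Math. Helv. 30 (1956).
\bibitem{AF} P.~Albers and U.~Frauenfelder, \emph{A variational approach to Givental's nonlinear Maslov index}, Geom. Funct. Anal. 22 (2012).
\bibitem{BL} H.~J.~Baues and J.-M.~Lemaire, \emph{Minimal models in homotopy theory}, Math. Ann. 225 (1977).
\bibitem{Cha} M.~Chaperon, \emph{Une id\'ee du type ``g\'eod\'esiques bris\'ees'' pour les syst\`emes hamiltoniens}, C. R. Acad. Sci. Paris 298 (1984).
\bibitem{Che} Yu.~Chekanov, \emph{Critical points of quasi-functions and generating families of Legendrian manifolds}, Funct. Anal. Appl. 30 (1996).
\bibitem{CN} V.~Chernov and S.~Nemirovski, \emph{Non-negative Legendrian isotopy in $ST^*M$}, Geom. Topol. 14 (2010).
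\bibitem{CGG} E.~\c Cineli, V.~Ginzburg and B.~G\"urel, \emph{Topological entropy of Hamiltonian diffeomorphisms: a persistence homology and Floer theory perspective}, Math. Z. 308 (2024).
\bibitem{CFP} V.~Colin, E.~Ferrand and P.~Pushkar, \emph{Positive isotopies of Legendrian submanifolds and applications}, Int. Math. Res. Not. (2017).
\bibitem{CS} T.~Coulhon and L.~Saloff-Coste, \emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es}, Rev. Mat. Iberoamericana 9 (1993).
\bibitem{D1} L.~Dahinden, \emph{Lower complexity bounds for positive contactomorphisms}, arXiv:1602.06249.
\bibitem{D2} L.~Dahinden, \emph{Positive topological entropy of positive contactomorphisms}, arXiv:1807.00162.
\bibitem{Di} E.~I.~Dinaburg, \emph{On the relations among various entropy characteristics of dynamical systems}, Math. USSR Izv. 5 (1971).
\bibitem{EG} Y.~Eliashberg and M.~Gromov, \emph{Lagrangian intersection theory: finite-dimensional approach}, Amer. Math. Soc. Transl. (2) 186 (1998).
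\bibitem{FHT} Y.~F\'elix, S.~Halperin and J.-C.~Thomas, \emph{Elliptic Hopf algebras}, J. London Math. Soc. (2) 43 (1991).
\bibitem{FLS} U.~Frauenfelder, C.~Labrousse and F.~Schlenk, \emph{Slow volume growth for Reeb flows on spherizations and contact Bott--Samelson theorems}, arXiv:1307.7290.
\bibitem{FS} U.~Frauenfelder and F.~Schlenk, \emph{Healthy vector spaces and spicy Hopf algebras}, arXiv:1309.6481.
\bibitem{G78} M.~Gromov, \emph{Homotopical effects of dilatation}, J. Differential Geom. 13 (1978).
\bibitem{G81} M.~Gromov, \emph{Groups of polynomial growth and expanding maps}, Publ. Math. IH\'ES 53 (1981).
\bibitem{GKS} S.~Guillermou, M.~Kashiwara and P.~Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).
\bibitem{H} P.~Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954).
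\bibitem{LS} F.~Laudenbach and J.-C.~Sikorav, \emph{Persistance d'intersection avec la section nulle au cours d'une isotopie hamiltonienne dans un fibr\'e cotangent}, Invent. Math. 82 (1985).
\bibitem{MS} L.~Macarini and F.~Schlenk, \emph{Positive topological entropy of Reeb flows on spherizations}, Math. Proc. Cambridge Philos. Soc. 151 (2011).
\bibitem{Me} W.~Merry, \emph{Lagrangian Rabinowitz Floer homology and twisted cotangent bundles}, Geom. Dedicata 171 (2014).
\bibitem{Mi} J.~Milnor, \emph{Morse theory}, Princeton University Press, 1963.
\bibitem{Mi2} J.~Milnor, \emph{Growth of finitely generated solvable groups}, J. Differential Geom. 2 (1968).
\bibitem{MM} J.~Milnor and J.~Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).
\bibitem{Pa} G.~Paternain, \emph{Geodesic flows}, Birkh\"auser, 1999.
\bibitem{PP} G.~Paternain and J.~Petean, \emph{Zero entropy and bounded topology}, Comment. Math. Helv. 81 (2006).
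\bibitem{Y} Y.~Yomdin, \emph{Volume growth and entropy}, Israel J. Math. 57 (1987).
\end{thebibliography}

\end{document}
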